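\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ball}{Ball}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sof}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vep}{\varepsilon}

\title{The von Neumann Algebra Generated by the\\ Universal Sofic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\MM$ be a tracial ultraproduct of the matrix algebras $M_n(\CC)$. The permutation matrices
determine a group $\Sof$ of unitaries in $\MM$, called the universal sofic group, which generates
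a von Neumann subalgebra $W^*(\Sof)$. It follows from work of Popa in 1983 that $W^*(\Sof)$ is not isomorphic to
a matrix ultraproduct. Kunnawalkam Elayavalli has asked whether it contains a copy of one.

We prove that it does not. More generally, no ultraproduct $\mathrm{II}_1$ factor embeds in a tracial von Neumann
algebra with a Cartan subalgebra, or in the von Neumann algebra of a discrete group of any cardinality.
The only property of ultraproducts that we use is that all their Haar unitaries are conjugate.
The main step shows that every countable filtration of an algebra containing such a factor
approximates the unit ball of the factor uniformly. We end with some open problems.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 46L10, 46L36, 46M07.
\end{abstract}

\section{Introduction}

Let $\cU$ be a nonprincipal ultrafilter on $\mathbb N$ and let $M_1,M_2,\ldots$ be finite factors with their normalized traces.
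The \emph{tracial ultraproduct} $\prod_\cU M_j$ is the algebra of norm-bounded sequences $(x_j)$, with $x_j\in M_j$,
modulo the sequences for which $\lim_\cU\|x_j\|_2=0$. It is a finite factor. When it is infinite-dimensional,
we call it an \emph{ultraproduct factor}. The main examples are the ultrapowers of $\mathrm{II}_1$ factors
and the matrix ultraproduct $\MM=\prod_\cU M_j(\CC)$.

The sequences of permutation matrices form a subgroup $\Sof$ of the unitary group of $\MM$. This is the
\emph{universal sofic group} of Elek and Szab\'o \cite{ElSz05}. It normalizes the ultraproduct of the diagonal algebras,
and the resulting structure underlies the theory of sofic actions and equivalence relations \cite{Pa11}.
The diagonal and its normalizer have also been used by Alekseev and Thom \cite{AlTh26}
to distinguish continuum many theories of matrix ultraproducts.

In 1983, Popa \cite{Po83} showed that ultrapowers of $\mathrm{II}_1$ factors have no Cartan subalgebras, and his argument applies to
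all ultraproduct factors. (A \emph{Cartan subalgebra} is a maximal abelian $*$-subalgebra whose normalizing unitaries
generate the whole algebra.) The von Neumann algebra $W^*(\Sof)\subseteq\MM$ generated by $\Sof$ does have a Cartan subalgebra,
so it is not an ultraproduct factor. This leaves open what its subalgebras can be, because the existence of a Cartan subalgebra is not inherited
by subfactors. For example, the free group factor $L(\mathbb F_2)$ has none \cite{Vo96}, although it is contained in every
group measure space factor of $\mathbb F_2$.

In his collection of open problems on ultraproducts, Kunnawalkam Elayavalli asks whether $W^*(\Sof)$ contains a copy of a matrix
ultraproduct \cite[Problem~6]{KE25}. Our purpose is to answer this question in the negative. We prove that no ultraproduct factor
embeds, even non-unitally, in any tracial von Neumann algebra with a Cartan subalgebra (Theorem~\ref{tmain}).
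The same theorem covers the von Neumann algebras of discrete groups of arbitrary cardinality. In particular,
an ultrapower of a $\mathrm{II}_1$ factor is never a group von Neumann algebra, which answers \cite[Problem~39]{KE25}.
We are not aware of an earlier solution of either problem. No assumption on the continuum is needed.

Theorem~\ref{tmain} is a case of a result that locates ultraproduct factors inside crossed products and similar algebras
(Theorem~\ref{tint} and Corollary~\ref{ccor}). This result rests, in turn, on a boundedness property of ultraproducts:
if an ultraproduct factor $M$ lies in an algebra with a countable filtration, then the filtration approximates the unit ball of $M$ uniformly in the
trace norm (Theorem~\ref{tuni}). Some remaining questions are collected in Section~\ref{spro}.

As in Popa's argument, our starting point is that the separable diffuse abelian subalgebras of an ultraproduct factor are
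unitarily conjugate. We need nothing else about $M$. Hence Theorems~\ref{tuni}, \ref{tint}, and~\ref{tmain} also apply to the nonseparable factors with this property
that were constructed by Gao, Kunnawalkam Elayavalli, Patchell, and Tan \cite{GKPT24}.
Theorem~\ref{tuni} may be compared with the strong boundedness of infinite symmetric groups, due to Bergman \cite{Be06}, and of
$\omega_1$-existentially closed groups, due to Cornulier \cite{Co06}. Two further ideas come from the literature.
Truncating a random sum by means of its fourth moment is a standard method for noncommutative Khintchine inequalities
(see Haagerup and Musat \cite{HaMu07}), and the largest Fourier coefficient of an element is the height used by
Ioana, Popa, and Vaes \cite{IPV13}.

In what follows, $N$ is a \emph{tracial von Neumann algebra}, that is, a von Neumann algebra with a faithful normal tracial
state $\tau$. No algebra is assumed to be separable. We write $\|x\|_2=\tau(x^*x)^{1/2}$, $\ball(Q)=\{x\in Q:\|x\|\leq1\}$,
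and $E_B$ for the trace-preserving conditional expectation onto a unital von Neumann subalgebra $B$ of $N$.
The letter $M$ denotes a $\mathrm{II}_1$ factor, with unit $1_M$ and normalized trace $\tau_M$.
An \emph{embedding} of $M$ in $N$ is any nonzero $*$-homomorphism $\pi:M\to N$. By the uniqueness of the trace on $M$,
$\tau\circ\pi$ is a positive multiple of $\tau_M$, and so $\pi$ is injective and normal.
The notation $M\subseteq N$ means that we have identified $M$ with its image under an embedding. We allow $1_M\ne1$.

\section{Commuting Symmetries in Ultraproducts}\label{ssym}

This section contains the facts about symmetries and matrix subalgebras on which the later arguments depend.

A \emph{symmetry} in $M$ is an element $s$ such that $s=s^*$ and $s^2=1_M$. A \emph{matrix subalgebra} of $M$ is a
$*$-subalgebra $K\cong M_k(\CC)$ that contains $1_M$. Such subalgebras exist for every $k\geq1$.
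The relative commutant $Q=K'\cap M$ is then a $\mathrm{II}_1$ factor, $M\cong K\otimes Q$, and
$\tau_M(aq)=\tau_M(a)\tau_M(q)$ for all $a\in K$ and $q\in Q$.

\begin{defi}\label{dcon}
A family $(s_i)$ of symmetries in $M$ is \emph{independent} if its members commute and
$\tau_M(s_{i_1}\cdots s_{i_m})=0$ whenever $m\geq1$ and $i_1,\ldots,i_m$ are distinct.
We say that $M$ has the \emph{conjugacy property} if for all independent sequences $(s_n)_{n\geq1}$ and $(t_n)_{n\geq1}$,
there is a unitary $v\in M$ such that $vs_nv^*=t_n$ for every $n$.
\end{defi}

The probability spaces $\{-1,1\}^{\mathbb N}$ and $\mathbb T$ are isomorphic, so this is the same as requiring that all Haar
unitaries in $M$ be conjugate. We will only use the formulation in Definition~\ref{dcon}.

Observe that if $s_1,\ldots,s_m$ are independent, then the $2^m$ elements
\begin{equation}\label{eato}
\prod_{i=1}^m\frac{1_M\pm s_i}{2}
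\end{equation}
are orthogonal projections of trace $2^{-m}$ whose sum is $1_M$.

\begin{lemma}\label{lext}
Let $s_1,\ldots,s_m$ be independent symmetries in $M$, where $m\geq0$. Then there are a matrix subalgebra $K$
and a symmetry $\sigma\in K$ such that $s_1,\ldots,s_m,\sigma s$ are independent for every symmetry $s\in K'\cap M$.
In particular, $M$ contains an independent sequence.
\end{lemma}
\begin{proof}
The projections (\ref{eato}) are equivalent in the factor $M$. Hence they lie in a matrix subalgebra $K_0$,
and so do $s_1,\ldots,s_m$. Select a matrix subalgebra $K_1\cong M_2(\CC)$ of $K_0'\cap M$ and a symmetry $\sigma\in K_1$
of trace zero. Let $K$ be generated by $K_0$ and $K_1$. If $s\in K'\cap M$ is a symmetry, then $\sigma s$ is a symmetry that
commutes with $K_0$, and $\tau_M(a\sigma s)=\tau_M(a)\tau_M(\sigma)\tau_M(s)=0$ for every $a\in K_0$.
\end{proof}

The next proposition goes back to Popa \cite{Po83}. We include its short proof.

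\begin{prop}\label{pcon}
Every ultraproduct factor has the conjugacy property.
\end{prop}
\begin{proof}
Let $(s_i)$ and $(t_i)$ be independent sequences in $M=\prod_\cU M_j$. By comparing the projections (\ref{eato}) for the two
sequences, we obtain for every $n$ a unitary $v_n\in M$ such that $v_ns_i=t_iv_n$ for all $i\leq n$.
Represent $s_i$ and $t_i$ by bounded sequences $(s_{i,j})_j$ and $(t_{i,j})_j$, and $v_n$ by a sequence $(v_{n,j})_j$ of unitaries. Then
\[
A_n=\{j\geq n:\|v_{n,j}s_{i,j}-t_{i,j}v_{n,j}\|_2<1/n\mbox{ for all $i\leq n$}\}
\]
belongs to $\cU$. If $j$ lies in some $A_n$, let $w_j=v_{n,j}$ for the largest such $n$. Otherwise, let $w_j=1$.
For $n\geq i$ and $j\in A_n$, we have $\|w_js_{i,j}-t_{i,j}w_j\|_2<1/n$. Thus the unitary $v\in M$ represented by $(w_j)$ satisfies
$vs_i=t_iv$ for every $i$.
\end{proof}

\begin{lemma}\label{lunc}
If $M$ has the conjugacy property, then it contains an uncountable independent family of symmetries.
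\end{lemma}
\begin{proof}
Fix an independent sequence $(a_n)_{n\geq1}$. We define $c_\alpha$ for all countable ordinals $\alpha$ by recursion,
beginning with $c_n=a_{n+1}$ for $n<\omega$. Suppose $\alpha$ is infinite and $(c_\beta)_{\beta<\alpha}$ is independent.
Enumerate this family as $(t_n)_{n\geq1}$. There is a unitary $v\in M$ such that $t_n=va_{n+1}v^*$ for every $n\geq1$.
Set $c_\alpha=va_1v^*$. Then $(c_\beta)_{\beta\leq\alpha}$ is independent. Since independence is a condition on finite subfamilies,
it is preserved at limit stages.
\end{proof}

Let $K\cong M_k(\CC)$ be a matrix subalgebra of $M$. Let $U\in K$ be the cyclic shift matrix and let $V\in K$ be the diagonal matrix with entries
$e^{2\pi ij/k}$, $0\leq j<k$. The \emph{Weyl basis} of $K$ is the set $W=\{U^aV^b:0\leq a,b<k\}$.
It consists of $k^2$ unitaries of $M$, it is orthonormal with respect to $\tau_M$, and it is a group up to scalars.

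\begin{lemma}\label{lwey}
Let $M\subseteq N$, let $K\cong M_k(\CC)$ be a matrix subalgebra of $M$ with Weyl basis $W$, and let $Q=K'\cap M$.
Define $P:N\to N$ by $P(y)=k^{-2}\sum_{w\in W}wyw^*$. Then:
\begin{itemize}
\item[\rm(1)] $P$ fixes every element of $Q$, and $\|P(y)\|_2\leq\|y\|_2$ for every $y\in N$.
\item[\rm(2)] If $y_w\in P(N)$ for every $w\in W$, then $\|\sum_wwy_w\|_2^2=\sum_w\|y_w\|_2^2$.
\item[\rm(3)] Every $x\in\ball(M)$ can be written as $x=\sum_wwx_w$, where $x_w\in Q$,
$\sum_wx_w^*x_w\leq1$, and $\sum_wx_wx_w^*\leq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement (1) is immediate. Conjugation by an element of $W$ permutes the summands of $P(y)$, so
$P(N)\subseteq K'\cap1_MN1_M$. If $y\in K'\cap1_MN1_M$, then $a\mapsto\tau(ay)$ is a tracial functional on $K$, and hence
$\tau(ay)=\tau_M(a)\tau(y)$ for every $a\in K$. Statement (2) now follows from the orthonormality of $W$.

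To prove (3), write $x=\sum_wwx_w$ with $x_w\in Q$, which is possible since $M\cong K\otimes Q$.
For $a\in K$ and $q\in Q$, we have $P(aq)=\tau_M(a)q$. Thus $\sum_wx_w^*x_w=P(x^*x)\leq1$ and $\sum_wx_wx_w^*=P(xx^*)\leq1$.
\end{proof}

\section{Uniform Approximation of the Unit Ball}\label{suni}

In this section, we show that any filtration of $N$ approximates uniformly the unit ball of a subfactor with the conjugacy property
(Theorem~\ref{tuni}). We first treat independent sequences, then the relative commutant of a suitable matrix subalgebra, and finally the whole factor.

\begin{defi}\label{dfil}
A \emph{filtration} of $N$ is a sequence $F_1\subseteq F_2\subseteq\cdots$ of nonempty norm-bounded subsets of $N$ such that:
\begin{itemize}
\item[(a)] for every $r$, there is $r'$ with $F_r+F_r\subseteq F_{r'}$ and $F_rF_r\subseteq F_{r'}$; and
\item[(b)] $\bigcup_rF_r$ is a weakly dense $*$-subalgebra of $N$.
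\end{itemize}
For $x\in N$, let $d(x,F_r)=\inf\{\|x-z\|_2:z\in F_r\}$. For a nonempty norm-bounded set $X\subseteq N$, let
\[
\delta(X)=\inf_r\,\sup_{x\in X}d(x,F_r).
\]
\end{defi}

For example, suppose that $N$ is generated by a group $G$ of unitaries. Then the sets of finite sums
\begin{equation}\label{efil}
F_r=\Big\{\sum_{g\in G}\lambda_gg:\ \lambda_g\in\CC,\ \sum_{g\in G}|\lambda_g|\leq r\Big\}
\end{equation}
form a filtration, whatever the cardinality of $G$.

For the rest of this section, we fix $M\subseteq N$ and a filtration $(F_r)$ of $N$. Note that $\delta(F_r)=0$ for every $r$.

\begin{lemma}\label{ldel}
Let $X$ and $Y$ be nonempty norm-bounded subsets of $N$. Then:
\begin{itemize}
\item[\rm(1)] $\delta(X+Y)\leq\delta(X)+\delta(Y)$.
\item[\rm(2)] If for every $x\in X$ there is $y\in Y$ with $\|x-y\|_2\leq\vep$, then $\delta(X)\leq\delta(Y)+\vep$.
\item[\rm(3)] $\delta(aXb)\leq\|a\|\,\|b\|\,\delta(X)$ for all $a,b\in N$.
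\end{itemize}
\end{lemma}
\begin{proof}
Statements (1) and (2) follow from condition (a) and the triangle inequality. To prove (3), let $\vep>0$.
By the Kaplansky density theorem, we can approximate $a$ and $b$ in $\|\cdot\|_2$ by elements $a_0,b_0\in\bigcup_rF_r$
with $\|a_0\|\leq\|a\|$ and $\|b_0\|\leq\|b\|$. Since $X$ is norm-bounded, we can arrange that $\|axb-a_0xb_0\|_2\leq\vep$
for every $x\in X$. By (a), each set $a_0F_rb_0$ is contained in some $F_{r'}$. Hence
$\delta(a_0Xb_0)\leq\|a\|\,\|b\|\,\delta(X)$. Now apply (2) and let $\vep\to0$.
\end{proof}

\begin{lemma}\label{lseq}
Suppose $M$ has the conjugacy property. Then $\delta(\{s_n:n\geq1\})=0$ for every independent sequence $(s_n)$ in $M$.
\end{lemma}
\begin{proof}
Let $\vep>0$ and let $(c_\alpha)$ be the uncountable family from Lemma~\ref{lunc}. For every $\alpha$, there is $r$ such that
$d(c_\alpha,F_r)<\vep$. Some value of $r$ must serve for infinitely many $\alpha$. Thus there is an independent sequence $(t_n)$
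with $\delta(\{t_n:n\geq1\})\leq\vep$. By the conjugacy property, $s_n=vt_nv^*$ for a single unitary $v\in M$ and all $n$.
Hence $\delta(\{s_n:n\geq1\})\leq\vep$ by (3) of Lemma~\ref{ldel}.
\end{proof}

\begin{lemma}\label{lcom}
Suppose $M$ has the conjugacy property. Then for every $\vep>0$, there is a matrix subalgebra $K$ of $M$ such that
$\delta(\ball(K'\cap M))\leq\vep$.
\end{lemma}
\begin{proof}
For a matrix subalgebra $K$, denote by $\Sigma_K$ the set of symmetries in $K'\cap M$. There are Borel functions
$f_j:[-1,1]\to\{-1,1\}$ such that $t=\sum_{j\geq1}2^{-j}f_j(t)$. Thus every self-adjoint element of $\ball(K'\cap M)$ is
within $2^{-m}$, in operator norm, of the set $\sum_{j=1}^m2^{-j}\Sigma_K$. Taking real and imaginary parts and using Lemma~\ref{ldel}, we obtain
\[
\delta(\ball(K'\cap M))\leq2\delta(\Sigma_K).
\]
Suppose the lemma fails for some $\vep>0$. Then $\delta(\Sigma_K)>\vep/2$ for every $K$.

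We construct an independent sequence $(s_n)$ such that $d(s_n,F_n)>\vep/2$ for every $n$. Suppose $s_1,\ldots,s_{n-1}$ have been
chosen, and let $K$ and $\sigma$ be given by Lemma~\ref{lext}. Since $\Sigma_K=\sigma(\sigma\Sigma_K)$, we have
$\delta(\sigma\Sigma_K)\geq\delta(\Sigma_K)>\vep/2$. Hence there is $s_n\in\sigma\Sigma_K$ with $d(s_n,F_n)>\vep/2$,
and $s_1,\ldots,s_n$ are independent.

The resulting sequence satisfies $\delta(\{s_n:n\geq1\})\geq\vep/2$, which contradicts Lemma~\ref{lseq}.
\end{proof}

Lemma~\ref{lcom} gives no control over the dimension of $K$. To return from $K'\cap M$ to $M$, we therefore need an estimate that
does not depend on this dimension. We obtain it by approximating all the coefficients $x_w$ of an element at once, through a random sum.

For a finite set $I$, let $\Omega_I$ be the set of all families $\zeta=(\zeta_j)_{j\in I}$ of fourth roots of unity.
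We write $\EE$ for the average over the finite set $\Omega_I$. The coordinate functions $\zeta_j$ are orthonormal with respect to $\EE$.

\begin{lemma}\label{lran}
Let $Q$ be a von Neumann subalgebra of $M$, and let $\vep>0$ and $r$ be such that $d(q,F_r)<\vep$ for every $q\in\ball(Q)$.
Suppose $(x_j)_{j\in I}$ is a finite family in $Q$ with $\sum_jx_j^*x_j\leq1$ and $\sum_jx_jx_j^*\leq1$, and let
$y(\zeta)=\sum_j\zeta_jx_j$. Then there are elements $z(\zeta)\in\vep^{-1/2}F_r$, for $\zeta\in\Omega_I$, such that
\[
\EE\,\|y(\zeta)-z(\zeta)\|_2^2\leq9\vep.
\]
\end{lemma}
\begin{proof}
The average of $\overline{\zeta_a}\zeta_b\overline{\zeta_c}\zeta_d$ is $1$ if $(a,c)=(b,d)$ or $(a,c)=(d,b)$,
and it is $0$ otherwise. Therefore,
\[
\EE\,\tau(|y(\zeta)|^4)=\Big\|\sum_jx_j^*x_j\Big\|_2^2+\Big\|\sum_jx_jx_j^*\Big\|_2^2-\sum_j\tau(|x_j|^4)\leq2.
\]
Let $t=\vep^{-1/2}$ and $y_0(\zeta)=y(\zeta)\,1_{[0,t]}(|y(\zeta)|)$. Then $y_0(\zeta)\in t\ball(Q)$ and
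\[
\|y(\zeta)-y_0(\zeta)\|_2^2\leq t^{-2}\tau(|y(\zeta)|^4).
\]
Thus $\EE\,\|y(\zeta)-y_0(\zeta)\|_2^2\leq2\vep$. By the assumption on $r$, we can select $z(\zeta)\in tF_r$ with
$\|y_0(\zeta)-z(\zeta)\|_2<t\vep=\sqrt\vep$. The triangle inequality gives
$\EE\,\|y(\zeta)-z(\zeta)\|_2^2\leq(\sqrt2+1)^2\vep\leq9\vep$.
\end{proof}

\begin{lemma}\label{lamp}
For every matrix subalgebra $K$ of $M$,
\[
\delta(\ball(M))\leq3\,\delta(\ball(K'\cap M))^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $Q$, $W$, and $P$ be as in Lemma~\ref{lwey}. Let $\vep>\delta(\ball(Q))$ and fix $r$ such that $d(q,F_r)<\vep$ for every $q\in\ball(Q)$.

Let $x\in\ball(M)$, and write $x=\sum_wwx_w$ as in (3) of Lemma~\ref{lwey}. Apply Lemma~\ref{lran} to the family $(x_w)_{w\in W}$
to obtain $y(\zeta)\in Q$ and $z(\zeta)\in\vep^{-1/2}F_r$. We have $x_w=\EE\big(\overline{\zeta_w}\,P(y(\zeta))\big)$. Define
\[
z_w=\EE\big(\overline{\zeta_w}\,P(z(\zeta))\big)\quad\mbox{and}\quad x'=\sum_wwz_w.
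\]
By (2) of Lemma~\ref{lwey}, Bessel's inequality, and (1) of Lemma~\ref{lwey},
\[
\|x-x'\|_2^2=\sum_w\|x_w-z_w\|_2^2\leq\EE\,\|P(y(\zeta)-z(\zeta))\|_2^2\leq9\vep.
\]
The element $x'$ belongs to the set
\[
Y=\sum_{w,v\in W}\ \sum_{\zeta\in\Omega_W}\frac{\overline{\zeta_w}}{\sqrt\vep\,|W|\,|\Omega_W|}\,wvF_rv^*,
\]
which does not depend on $x$. Since $Y$ is a finite sum of sets of the form $aF_rb$, we have $\delta(Y)=0$ by (1) and (3) of Lemma~\ref{ldel}.
Hence $\delta(\ball(M))\leq3\sqrt\vep$ by (2) of that lemma. It remains to let $\vep$ decrease to $\delta(\ball(Q))$.
\end{proof}

We have arrived at the main result of the section.

\begin{theorem}\label{tuni}
Let $M\subseteq N$, where $M$ is a $\mathrm{II}_1$ factor with the conjugacy property, and let $(F_r)$ be a filtration of $N$.
Then for every $\vep>0$, there is $r$ such that $d(x,F_r)<\vep$ for all $x\in\ball(M)$.
\end{theorem}
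\begin{proof}
By Lemma~\ref{lcom}, the right-hand side in Lemma~\ref{lamp} can be made arbitrarily small. Thus $\delta(\ball(M))=0$.
\end{proof}

\section{The Subfactors of an Algebra Generated by a Group}\label{semb}

In this section, we apply Theorem~\ref{tuni} to the filtration (\ref{efil}) and prove that $W^*(\Sof)$ contains no ultraproduct factor
(Theorem~\ref{tmain}). The idea is that a normalized sum of many unitaries with almost disjoint Fourier supports has only small Fourier
coefficients, and so it cannot be close to $F_r$.

\begin{defi}\label{dada}
Let $B$ be a unital von Neumann subalgebra of $N$. A group $G$ of unitaries in $N$ is \emph{adapted to} $B$ if $G$ generates $N$ and
$E_B(g)g^*\in B$ for every $g\in G$.
\end{defi}

Recall that $B$ is \emph{regular} in $N$ if its normalizer, the group of unitaries $g\in N$ with $gBg^*=B$, generates $N$.

\begin{lemma}\label{lexa}
In each of the following cases, $G$ is adapted to $B$:
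\begin{itemize}
\item[\rm(1)] $B$ is regular in $N$, $B'\cap N\subseteq B$, and $G$ is the normalizer of $B$.
\item[\rm(2)] $N=B\rtimes\Gamma$ for a trace-preserving action of a discrete group $\Gamma$, with canonical unitaries $u_\gamma$,
and $G$ consists of all $bu_\gamma$, where $b\in B$ is a unitary and $\gamma\in\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases, $G$ generates $N$. In case (1), for all $g\in G$ and $b\in B$,
\[
E_B(g)g^*b=E_B(g)(g^*bg)g^*=E_B(bg)g^*=bE_B(g)g^*.
\]
Thus $E_B(g)g^*\in B'\cap N\subseteq B$. In case (2), $E_B(g)g^*$ is $0$ or $1$ for every $g\in G$.
\end{proof}

In the next two lemmas, $M\subseteq N$, the group $G$ is adapted to $B$, and the following condition is assumed to hold:
\begin{equation}\label{emix}
\begin{array}{l}
\mbox{for every finite set $H\subseteq G$ and every $\eta>0$, there is a unitary $u\in M$}\\
\mbox{such that $\|E_B(uh^*)\|_2<\eta$ for all $h\in H$.}
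\end{array}
\end{equation}

\begin{lemma}\label{ldis}
For every finite set $X\subseteq N$ and every $\eta>0$, there is a unitary $u\in M$ such that
\[
\|E_B(ug^*)E_B(xg^*)^*\|_2\leq\eta\quad\mbox{for all $x\in X$ and all $g\in G$.}
\]
\end{lemma}
\begin{proof}
Let $u\in M$ be any unitary and let $g,h\in G$. Since $G$ is adapted to $B$, we have $E_B(hg^*)=chg^*$ for some $c\in\ball(B)$. Hence
\[
E_B(ug^*)E_B(hg^*)^*=E_B\big(ug^*E_B(hg^*)^*\big)=E_B(uh^*c^*)=E_B(uh^*)c^*.
\]
For each $x\in X$, select a finite sum $\sum_{h\in G}\lambda_{x,h}h$ within $\eta/2$ of $x$ in $\|\cdot\|_2$. Since $\|E_B(ug^*)\|\leq1$, we obtain
\[
\|E_B(ug^*)E_B(xg^*)^*\|_2\leq\frac\eta2+\sum_h|\lambda_{x,h}|\,\|E_B(uh^*)\|_2.
\]
The right-hand side does not depend on $g$. By (\ref{emix}), we can choose $u$ so that it is at most $\eta$ for every $x\in X$.
\end{proof}

\begin{lemma}\label{lspr}
For every $n\geq1$, there are unitaries $u_1,\ldots,u_n\in M$ such that
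\[
\sum_{j=1}^n|\tau(u_jg^*)|\leq2\quad\mbox{for every $g\in G$.}
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{ldis}, we can select $u_1,\ldots,u_n$ successively so that
\[
\|E_B(u_ig^*)E_B(u_jg^*)^*\|_2\leq n^{-2}
\]
for all $i>j$ and $g\in G$. Taking adjoints, we see that the same is true for $i<j$.

Fix $g\in G$. Let $b_j=E_B(u_jg^*)$ and $a=\sum_jb_j^*b_j$. Since $\|b_j\|\leq1$, we have $\|b_jb_j^*\|_2^2\leq\tau(b_j^*b_j)$, and so
\[
\tau(a)^2\leq\tau(a^2)=\sum_{i,j}\|b_ib_j^*\|_2^2\leq\tau(a)+1.
\]
Thus $\tau(a)\leq2$. Note that $\tau(b_j)=\tau(u_jg^*)$, and select scalars $\xi_j$ of modulus $1$ such that $\xi_j\tau(b_j)=|\tau(b_j)|$. Then
\[
\Big(\sum_j|\tau(u_jg^*)|\Big)^2\leq\Big\|\sum_j\xi_jb_j\Big\|_2^2\leq\tau(a)+\sum_{i\ne j}|\tau(b_ib_j^*)|\leq3,
\]
which proves the lemma.
\end{proof}

\begin{theorem}\label{tint}
Let $M\subseteq N$, where $M$ is a $\mathrm{II}_1$ factor with the conjugacy property, and let $G$ be a group adapted to $B$.
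Then there are a nonempty finite set $H\subseteq G$ and $\eta>0$ such that
\[
\max_{h\in H}\|E_B(uh^*)\|_2\geq\eta\quad\mbox{for every unitary $u\in M$.}
\]
\end{theorem}
\begin{proof}
Suppose otherwise. Then (\ref{emix}) holds. Let $(F_r)$ be the filtration (\ref{efil}) and let $\vep>0$. By Theorem~\ref{tuni},
there is $r$ such that $d(x,F_r)<\vep$ for every $x\in\ball(M)$.

Let $n\geq1$ and let $u_1,\ldots,u_n$ be as in Lemma~\ref{lspr}. The elements $x_j=n^{-1/2}u_j$ satisfy the hypotheses of
Lemma~\ref{lran} with $Q=M$. Let $y(\zeta)$ and $z(\zeta)$ be given by that lemma, and note that
$\EE\,\|y(\zeta)\|_2^2=\tau(1_M)\leq1$. By Lemma~\ref{lspr}, $|\tau(y(\zeta)g^*)|\leq2/\sqrt n$ for all $\zeta$ and all $g\in G$.
Since $z(\zeta)\in\vep^{-1/2}F_r$, it follows that
\[
|\tau(y(\zeta)z(\zeta)^*)|\leq\frac{2r}{\sqrt{\vep n}}.
\]
Therefore, by the Cauchy--Schwarz inequality,
\begin{align*}
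\tau(1_M)&=\EE\,\tau\big(y(\zeta)(y(\zeta)-z(\zeta))^*\big)+\EE\,\tau\big(y(\zeta)z(\zeta)^*\big)\\
&\leq3\sqrt\vep+\frac{2r}{\sqrt{\vep n}}.
\end{align*}
Since $r$ does not depend on $n$, we obtain $\tau(1_M)\leq3\sqrt\vep$. This holds for every $\vep>0$, which is impossible since $\tau(1_M)>0$.
\end{proof}

When $B$ is abelian, no $\mathrm{II}_1$ factor satisfies the conclusion of Theorem~\ref{tint}. This is a standard fact, and it has the following direct proof.

\begin{lemma}\label{labe}
Let $M\subseteq N$, let $B$ be an abelian unital von Neumann subalgebra of $N$, and let $G$ be any group of unitaries in $N$.
Then {\rm(\ref{emix})} holds.
\end{lemma}
\begin{proof}
Let $W$ be the Weyl basis of a matrix subalgebra $K\cong M_k(\CC)$ of $M$, and let $h\in G$. Let $\chi$ be a character of the commutative
$C^*$-algebra $B$, and consider the state $\psi=\chi\circ E_B$ on $N$. Set
\[
S=\sum_{w\in W}|\psi(wh^*)|^2\quad\mbox{and}\quad a=\sum_{w\in W}\overline{\psi(wh^*)}\,w\in K.
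\]
Then $S=\psi(ah^*)\leq\|a\|$ and $\|a\|^2\leq k\,\tau_M(a^*a)=kS$. Thus $S\leq k$. Since $\chi$ was arbitrary, we have
$\sum_w|E_B(wh^*)|^2\leq k1$ in $B$, and so $\sum_w\|E_B(wh^*)\|_2^2\leq k$.

Now let $H\subseteq G$ be finite. Since $|W|=k^2$, some $w\in W$ satisfies
\[
\sum_{h\in H}\|E_B(wh^*)\|_2^2\leq|H|/k.
\]
The result follows by taking $k$ large.
\end{proof}

We are ready to answer the question about $W^*(\Sof)$.

\begin{theorem}\label{tmain}
Let $M$ be an ultraproduct factor or, more generally, a $\mathrm{II}_1$ factor with the conjugacy property. Then $M$ does not embed in
any of the following:
\begin{itemize}
\item[\rm(1)] a tracial von Neumann algebra with a Cartan subalgebra;
\item[\rm(2)] the von Neumann algebra $L(\Gamma)$ of a discrete group $\Gamma$;
\item[\rm(3)] the algebra $W^*(\Sof)$.
\end{itemize}
In particular, $W^*(\Sof)$ contains no copy of a matrix ultraproduct of type $\mathrm{II}_1$, for any choice of the two ultrafilters.
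\end{theorem}
\begin{proof}
By Proposition~\ref{pcon}, $M$ has the conjugacy property in either case. By Theorem~\ref{tint} and Lemma~\ref{labe}, $M$ does not
embed in any algebra that has a group adapted to an abelian subalgebra. A Cartan subalgebra satisfies (1) of Lemma~\ref{lexa},
and $L(\Gamma)=\CC\rtimes\Gamma$ satisfies (2) of that lemma. We have proved (1) and (2).

To prove (3), let $D_j\subseteq M_j(\CC)$ be the diagonal algebra, and let $D\subseteq\MM$ be the von Neumann subalgebra represented by the bounded sequences of
diagonal matrices. We check that $D$ is maximal abelian. Suppose $x=(x_j)\in\MM$ commutes with $D$. Since $E_{D_j}(x_j)$ is the average of
$vx_jv^*$ over the unitaries $v\in D_j$, there is a unitary $v_j\in D_j$ such that
\[
\|x_j-E_{D_j}(x_j)\|_2\leq\|x_j-v_jx_jv_j^*\|_2.
\]
The right-hand side tends to $0$ along $\cU$, so $x\in D$.

Hence $D$ is a Cartan subalgebra of the von Neumann algebra $N$ generated by the normalizer of $D$ in $\MM$.
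Since $\Sof$ normalizes $D$, we have $W^*(\Sof)\subseteq N$. Thus (3) follows from (1).
\end{proof}

For non-abelian $B$, Theorem~\ref{tint} can be combined with Popa's intertwining theorem
\cite[Theorem~2.1 and Corollary~2.3]{Po06}. (See \cite[Theorem~4.3]{HoIs17} for a version without separability assumptions.)
We need the following part of it. A \emph{corner} of $M$ is an algebra $eMe$, where $e\in M$ is a nonzero projection.

\begin{prop}[Popa]\label{ppop}
Let $M\subseteq N$ and let $B$ be a unital von Neumann subalgebra of $N$. Suppose there is no net $(u_i)$ of unitaries in $M$ such that
$\|E_B(au_ib)\|_2\to0$ for all $a,b\in N$. Then some corner of $M$ embeds in $B$.
\end{prop}

\begin{cor}\label{ccor}
Let $M$ be an ultraproduct factor. Then:
\begin{itemize}
\item[\rm(1)] If $M$ embeds in a tracial crossed product $B\rtimes\Gamma$, then some corner of $M$ embeds in $B$.
\item[\rm(2)] If $M$ embeds in $N$ and $B$ is regular in $N$, then some corner of $M$ embeds in the von Neumann algebra generated by
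$B$ and $B'\cap N$.
\item[\rm(3)] For every embedding $M\subseteq\MM$ and every $\eta>0$, there is a unitary $u\in M$ such that $\|E_{W^*(\Sof)}(u)\|_2<\eta$.
\end{itemize}
\end{cor}
\begin{proof}
The conclusion of Theorem~\ref{tint} implies the hypothesis of Proposition~\ref{ppop}. Thus (1) follows from (2) of Lemma~\ref{lexa}.

To prove (2), let $B_1$ be generated by $B$ and $B'\cap N$. Every unitary that normalizes $B$ also normalizes $B_1$, so $B_1$ is regular.
Moreover, $B_1'\cap N\subseteq B'\cap N\subseteq B_1$. Hence (1) of Lemma~\ref{lexa} applies to $B_1$, and we conclude in the same way.

If (3) failed, then some corner $eMe$ would embed in $W^*(\Sof)$ by Proposition~\ref{ppop}. But $e$ is represented by a sequence of nonzero projections $(e_j)$,
so $eMe\cong\prod_\cU e_jM_je_j$ is an ultraproduct factor. This contradicts Theorem~\ref{tmain}.
\end{proof}

The relative commutant cannot be omitted in (2), since $\CC1_M$ is regular in $M$.

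\section{Problems}\label{spro}

The proof of Lemma~\ref{lseq} uses an uncountable family of symmetries, and so it gives no information about separable
subalgebras of $\MM$. Many of these do embed in $W^*(\Sof)$, for instance $L(\Gamma)$ for every countable sofic group $\Gamma$.

\begin{prob}
Does every von Neumann subalgebra of $\MM$ with separable predual embed in $W^*(\Sof)$?
\end{prob}

By Theorem~\ref{tmain}, the cardinal in the next problem exists and is at most $2^{\aleph_0}$.

\begin{prob}
Determine the least density character, with respect to $\|\cdot\|_2$, of a subfactor of $\MM$ that embeds in no tracial von Neumann algebra
with a Cartan subalgebra.
\end{prob}

Our arguments rely on the trace, both in the conjugacy property and in the moment estimate of Lemma~\ref{lran}.

\begin{prob}
Can the Ocneanu ultrapower of a type $\mathrm{III}_1$ factor be embedded, with a faithful normal conditional expectation,
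in a von Neumann algebra with a Cartan subalgebra?
\end{prob}

\end{document}
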